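\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsbsy}

\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\kk}{{\boldsymbol k}}
\newcommand{\p}{{\boldsymbol p}}
\newcommand{\lv}{{\boldsymbol l}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{\bf Mixing of the two nuclei\\ in long range rapidity correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the leading logarithmic formula for multigluon spectra at
arbitrary rapidity separations in the collision of two saturated nuclei. It
corrects the factorized formula of Gelis, Lappi and Venugopalan, in which
the nuclei evolve independently. An unobserved gluon lying between two
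tagged gluons produces a term of order $\as\Delta y$ that couples the nuclei.
These terms are resummed by driving both JIMWLK Langevin equations with the
same noise, in opposite directions in rapidity. They cancel an infrared
divergence of the factorized formula, restore BKP evolution in weak fields,
and give agreement with the known dilute-dense spectra wherever both
descriptions apply.
\end{abstract}

\section{Introduction}

Two particles that emerge from a nuclear collision many units of rapidity
apart can have shared a cause only in its first instants. Their
correlations, of which the ``ridge'' is the best known example, are
therefore a probe of the incoming wavefunctions and of the strong color
fields that these release.

In the Color Glass Condensate (CGC), each nucleus is specified by a field of
Wilson lines $V(\x)$ generated by its fast partons~\cite{MV}. The JIMWLK
equation~\cite{JIMWLK} governs their dependence on the rapidity at which the
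nucleus is probed, and can be written as a Langevin equation~\cite{BIW,LM}.
At leading order (LO), the Wilson lines of the two nuclei determine a boost
invariant classical field, the Glasma~\cite{Glasma}. Rapidity dependence
enters through loop corrections enhanced by a rapidity interval. Keeping all
powers of $\as$ times such intervals defines the leading logarithmic (LLog)
approximation.

Gelis, Lappi and Venugopalan studied this resummation in three
papers~\cite{I,II,III}, which we call I, II and III. Papers I and II deal
with gluons observed at a common rapidity, and show that the logarithms are
absorbed by the JIMWLK evolution of each nucleus to that rapidity. Paper III
proposes, for arbitrary rapidities,
\begin{equation}
\langle\cO\rangle=\int[DV_1(y)][DV_2(y)]\;W[V_1(y)]\,W[V_2(y)]\;
\cO_{_{\rm LO}}\;,
\label{eq:GLV}
\end{equation}
an average over two statistically independent JIMWLK trajectories. To our
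knowledge this remains the most general formula for two dense projectiles.
It underlies calculations of the ridge~\cite{DGLV} and three dimensional
Glasma simulations~\cite{3D}, although its status has been
questioned~\cite{Lappi,LR}. The treatment of two dense projectiles in
Reggeon field theory~\cite{AKL} is restricted to nearby rapidities. When one
projectile is dilute, a formula for arbitrary rapidities is known
independently~\cite{KL,IT}.

We show here that eq.~(\ref{eq:GLV}) misses leading logarithms, and we
derive the formula that includes them. Consider tagged gluons at rapidities
$y_p>y_q$, with nucleus 1 on the side of positive rapidity. A mode with
$y_q<y<y_p$ belongs to nucleus 1 as far as the gluon $q$ is concerned, and
to nucleus 2 as far as the gluon $p$ is concerned. Eq.~(\ref{eq:GLV}) gives
these two roles to independent random variables, whereas there is only one
mode. Identifying them leads to our main result,
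eqs.~(\ref{eq:langevin}) and (\ref{eq:main}). It holds for any number of
colors and of tagged gluons, and to all orders in both nuclear fields. It
leaves the results of papers I and II unchanged.

Several ingredients are taken from earlier work. The propagation of a
fluctuation through the nuclei was computed in paper I and by Epelbaum and
Gelis~\cite{EG}, and the light-cone gauge matching conditions are those
of~\cite{BM}. The vertex that couples a soft gluon to Wilson lines is
familiar from~\cite{KL,CH}. In the dilute-dense problem, Iancu and
Triantafyllopoulos use a common noise for the target in the amplitude and in
its conjugate~\cite{IT}, and Lappi and Ramnath showed that the evolution
between the tagged particles can be made linear~\cite{LR}. What is new is
the mixed logarithm, the common noise of the two \emph{nuclei}, and their
consequences.

In section~\ref{sec:response} we compute the response of the Glasma to an
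incoming gluon of very different rapidity. Section~\ref{sec:resum} uses it
to obtain the mixed logarithm at one loop, and then to all orders. In
section~\ref{sec:spectra} we write the multigluon spectra in terms of a
Hamiltonian for the pair of nuclei and examine their infrared behavior.
Section~\ref{sec:dilute} contains the comparison with the dilute-dense and
weak field limits.

\section{Response of the Glasma to a distant gluon}
\label{sec:response}

We write $D_\mu=\partial_\mu-igA_\mu$ and keep Lorentz indices down, so that
$A_\mp=A^\pm$. Nucleus 1 occupies the plane $x^-=0$ and has rapidity $Y_1$.
Nucleus 2 occupies $x^+=0$ and has rapidity $Y_2<Y_1$. In the gauge $A_+=0$
the field of nucleus 1 is $A_-\propto\delta(x^-)$, and
$V_1={\rm P}\exp ig\int\ud x^-A_-$. The definition of $V_2$ is the mirror
image. Later points stand to the left, so the right index of each Wilson
line refers to the color frame of the past wedge $x^\pm<0$, which the nuclei
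share. The adjoint action is $U_nX\equiv V_nXV_n^\dagger$.

An observable $\cO_j$ at rapidity $y_j$ will mean a smooth gauge invariant
functional of the field in a bounded part of the forward light-cone, around
the space-time rapidity $y_j$. The smeared energy-momentum tensor is an
example. We treat the gluon spectrum, read off at a late but fixed proper
time, in the same way. Observables are rescaled by a power of $g$ so that
their classical value $\cO_j[V_1,V_2]$ is of order one. The LLog limit is
$\as\to0$ at fixed $\as y_j$ and $\as Y_{1,2}$. Transverse logarithms are
not counted as large, and where needed we restrict the fluctuations to
$1/L<|\kk|<\Lambda$.

For a transverse vector $\xi_i(\x)$ in the Lie algebra, define
\begin{align}
\Theta[\xi](\x)&\equiv2\sqrt{\as}\,\frac{\partial_i}{\nabla^2}\,\xi_i
=\frac{\sqrt{\as}}{\pi}\int\ud^2\z\,\frac{(\x-\z)_i}{(\x-\z)^2}\,
\xi_i(\z)\;,
\nonumber\\
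\cL[\xi]\,V&\equiv i\big(V\,\Theta[\xi]-\Theta[U\xi]\,V\big)\;.
\label{eq:L}
\end{align}
We regard $\cL[\xi]=\int\ud^2\z\,\xi^a_i(\z)\,\cL^a_i(\z)\equiv\xi\cdot\cL$
as a first order differential operator on functionals of $V$. A dot always
denotes a sum over $\z$, $i$ and $a$. The JIMWLK Hamiltonian
is~\cite{LM,IT}
\begin{equation}
\cH=\tfrac12\,\cL\cdot\cL\;,
\end{equation}
and a subscript 1 or 2 will indicate the nucleus on which an operator acts.
The operator $\cL(\z)$ is a combination of left and right rotations whose
coefficients depend only on $V(\z)$, and it does not move $V(\z)$ itself.
It therefore preserves the Haar measure. We also need the reflection
\begin{equation}
R_{ij}\equiv\delta_{ij}-2\,\frac{\partial_i\partial_j}{\nabla^2}\;,
\qquad R^{\rm T}=R\;,\qquad R^2=1\;,
\end{equation}
which reverses gradients and leaves divergence-free vectors unchanged.

Now send in, from the remote past, a small wave of rapidity $y$. In the
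gauge $a_+=0$ it reads
\begin{equation}
a_i(x)=\frac{1}{\sqrt{4\pi}}\int\frac{\ud^2\kk}{(2\pi)^2}
\Big[c_i(\kk)\,e^{-ik\cdot x}+{\rm c.c.}\Big]\;,\qquad
k^\pm=\frac{|\kk|}{\sqrt2}\,e^{\pm y}\;.
\label{eq:wave}
\end{equation}
Let $h_i(\x)\equiv c_i(\x)+c_i^*(\x)$, so that $h/\sqrt{4\pi}$ is the value
of the wave at $x^\pm=0$. We will show that the first order change of an
observable has the limits
\begin{equation}
\delta\cO_j\;\longrightarrow\;
\begin{cases}
\cL_1[h]\,\cO_j & \mbox{when }\ y-y_j\to+\infty\;,\\[2pt]
\cL_2[Rh]\,\cO_j & \mbox{when }\ y-y_j\to-\infty\;.
\end{cases}
\label{eq:response}
\end{equation}
The important feature is that the same amplitude $h$ appears in both lines.
In the derivation we take $V_{1,2}$ to be smooth, and constant outside a
large disc. The argument applies to each $\kk$ separately, uniformly between
the cutoffs.

We first need the conditions for crossing a nucleus. In the gauge $A_-=0$,
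with fields that vanish at $x^-\to-\infty$, nucleus 2 contributes to $A_+$ a
term proportional to $\delta(x^+)$ and independent of $x^-$. The Yang--Mills
equations give
\begin{align}
&2D_+\partial_-A_j+D_jF_{+-}-D_iF_{ij}=0\;,\nonumber\\
&\partial_-(F_{+-}+\partial_iA_i)=J_-+ig[A_i,\partial_-A_i]\;,
\qquad D_+J_-=0\;,
\end{align}
where $J_-$ is the current of nucleus 1. The delta function enters only
through $D_+$. Hence $A_i$ and $J_-$ are rotated by $U_2$ across $x^+=0$,
and so is the right hand side of the constraint. The exact matching
condition is thus
\begin{equation}
\big(A_i\,,\;F_{+-}+\partial_iA_i\big)_{x^+=0^+}
=U_2\,\big(A_i\,,\;F_{+-}+\partial_iA_i\big)_{x^+=0^-}\;.
\label{eq:jump}
\end{equation}
Its mirror image holds across nucleus 1 in the gauge $A_+=0$.

For $x^+<0$, nucleus 2 plays no role by causality, and we use the gauge
$A_+=0$. The mirror image of eq.~(\ref{eq:jump}) says that $a_i\to U_1a_i$
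across $x^-=0$, and that $\partial_+a_-=\partial_ia_i$ on both sides. Away
from this plane the wave is free, $2\partial_+\partial_-a_i=\nabla^2a_i$.
On each side we therefore have
\begin{equation}
a_-=\partial_-\lambda\;,\qquad
\lambda\equiv\frac{2}{\nabla^2}\,\partial_ia_i\;.
\label{eq:lambda}
\end{equation}
At $x^+=0$, the values on the two faces of the nucleus are
$g\lambda(0^-)=\Theta[h]$ and $g\lambda(0^+)=\Theta[U_1h]$. To first order
in the wave, the Wilson line from $-\infty$ to a point $x^->0$ is then
\begin{equation}
\big(1+ig\lambda(x^-)-ig\lambda(0^+)\big)\,V_1\,\big(1+ig\lambda(0^-)\big)
=\big(1+ig\lambda(x^-)\big)\,V_1'\;,
\end{equation}
with
\begin{equation}
V_1'\equiv V_1+\cL[h]V_1\;.
\end{equation}
The inverse of this Wilson line is the transformation to the gauge $A_-=0$.
Since $a_i-\partial_i\lambda=(Ra)_i$, it gives at $x^+=0^-$ and $x^->0$
\begin{equation}
A_i=\frac ig\,V_1'^\dagger\partial_iV_1'+U_1^\dagger(Ra)_i\;,\qquad
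F_{+-}=U_1^\dagger\,\partial_ia_i\;.
\label{eq:data}
\end{equation}
This is the field of a nucleus with Wilson line $V_1'$, plus a remainder
that oscillates in $x^-$. The remainder consists of a plane wave and an
absolutely convergent superposition of waves with frequencies
$\p^2/2k^-\propto e^y$.

It remains to show that the remainder does not affect the observable. We
stay in the gauge $A_-=0$. Let $d_\mu$ be the full linearized solution in
the forward light-cone, minus the boost invariant solution due to
$V_1\to V_1'$. Write $f_{\mu\nu}(d)\equiv D_\mu d_\nu-D_\nu d_\mu$. The cone
is bounded by the half planes $N_1=\{x^+=0^+,x^->0\}$ and
$N_2=\{x^-=0^+,x^+>0\}$. The background is a smooth function of $x^+x^-$ and
$\x$, up to a factor $x^-$ in $A_+$. Thus $A_i$ is constant along the
generators of $N_1$ and $N_2$, and $A_+=0$ on $N_2$.

Eq.~(\ref{eq:jump}) is linear, so on $N_1$ the quantities $d_i$ and
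$f_{+-}(d)$ are again purely oscillating. The linearized constraint states
that
\begin{equation}
C\equiv f_{+-}(d)+D_id_i
\end{equation}
is independent of $x^-$ on $N_1$. Having no component of zero frequency, it
vanishes.

The contribution of $d$ to the observable is $\int\ud^4x\,j^\nu d_\nu$,
where $j$ is covariantly conserved and has compact support. Let $b_\mu$ be
the advanced solution of the linearized equations with source $j$, in the
gauge $b_-=0$. It is smooth, has bounded support in the closed cone, and
does not depend on $y$. Green's formula gives
\begin{equation}
\int\ud^4x\,j^\nu d_\nu=\int_{N_1}s_-+\int_{N_2}s_+\;,\qquad
s_\mu\equiv b^\nu f_{\mu\nu}(d)-d^\nu f_{\mu\nu}(b)\;.
\end{equation}
On $N_1$ we have $s_-=d_i\partial_-b_i-b_i\partial_-d_i$, whence
\begin{equation}
\int_{N_1}s_-=\int\ud^2\x\;b_id_i\big|_0+2\int_{N_1}d_i\,\partial_-b_i\;.
\label{eq:N1}
\end{equation}
Here $|_0$ denotes the value on the edge $x^\pm=0$. The last integral tends
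to zero when $y\to\infty$, by the Riemann--Lebesgue lemma.

On $N_2$ we use the fact that the solution of rapidity $y$ is a boost of the
solution of rapidity zero. It depends on $x^+$ only through $e^{-y}x^+$, and
the components $d_+$ and $f_{+i}(d)$ carry an extra factor $e^{-y}$. On the
support of $b$ these components tend to zero, while $d_i$ and $f_{+-}(d)$
tend to their edge values. Therefore
\begin{align}
\int_{N_2}s_+\;\longrightarrow\;&
\int_{N_2}\Big[b_+\,f_{+-}(d)\big|_0
+d_i\big|_0\,(\partial_+b_i-D_ib_+)\Big]\nonumber\\
&=-\int\ud^2\x\;b_id_i\big|_0+\int_{N_2}b_+\,C\big|_0\;.
\label{eq:N2}
\end{align}
The edge terms cancel between eqs.~(\ref{eq:N1}) and (\ref{eq:N2}), and
$C=0$. Only the change $V_1\to V_1'$ survives, which is the first line of
eq.~(\ref{eq:response}).

For the second line we exchange the roles of the nuclei. This requires the
incoming wave in the gauge $a_-=0$. By eq.~(\ref{eq:lambda}), its transverse
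components in that gauge are $Ra$. Thus $h$ is replaced by $Rh$, and the
derivation is complete.

\section{Mixed logarithms and their resummation}
\label{sec:resum}

The quantized incoming field is the integral of eq.~(\ref{eq:wave}) over
$y$, with $c$ replaced by an annihilation operator. The factor
$1/\sqrt{4\pi}$ was chosen so that the canonical commutator is
\begin{equation}
\big[\hat c_i^a(y,\x),\hat c_j^{b\dagger}(y',\x')\big]
=\delta^{ab}\delta_{ij}\,\delta(y-y')\,\delta^2(\x-\x')\;.
\end{equation}
Eq.~(\ref{eq:response}) involves only the combination
\begin{equation}
\hat\xi(y,\x)\equiv\hat c(y,\x)+\hat c^\dagger(y,\x)\;.
\end{equation}
All these operators commute with one another. In the incoming vacuum they
form a real Gaussian white noise of unit variance, and in a coherent state
$|c\rangle$ this noise is shifted by $h=c+c^*$.

We use two results of papers I and II.
\begin{itemize}
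\item[(a)] At next-to-leading order (NLO), the correction to $\cO_p\cO_q$ is
the sum of the corrections to each factor and of the vacuum contraction of
their two linear responses.\footnote{See eqs.~(27) and (40) of paper II,
which do not assume that the rapidities are close.} Up to terms not enhanced
by a rapidity interval, the correction to one factor is
$[(Y_1-y_j)\cH_1+(y_j-Y_2)\cH_2]\,\cO_j$.
\item[(b)] For any inclusive observable located at a single rapidity, the
leading logarithms are obtained by removing the modes in slices of width
$\delta$, with $1\ll\delta\ll1/\as$, starting from the two beams. Each slice
is treated to first order in $\as\delta$ and is absorbed in the Wilson lines
of the nucleus on its side. In the vacuum, it gives a factor
$1+\delta\,\cH_1$ or $1+\delta\,\cH_2$.
\end{itemize}
Statement (b) is the usual renormalization group argument for the JIMWLK
equation, and we adopt it with the same status as in those papers. It is not
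needed for the one-loop result.

Write the linear response of $\cO_j$ as
$\int\ud y\,(r_j\cdot\hat c+r_j^*\cdot\hat c^\dagger)$. The contraction in
(a) is then $\int\ud y\,{\rm Re}\,(r_p\cdot r_q^*)$. By
eq.~(\ref{eq:response}), $r_j$ tends to $\cL_1\cO_j$ above $y_j$ and to
$R\cL_2\cO_j$ below it. Each of the three intervals delimited by
$Y_1>y_p>y_q>Y_2$ thus contributes in proportion to its length. With
$\Delta y\equiv y_p-y_q$, and using $R^2=1$, the logarithmic terms are
\begin{align}
(\cO_p\cO_q)_{_{\rm NLO}}={}&
\big[(Y_1-y_p)\,\cH_1+(y_q-Y_2)\,\cH_2\big](\cO_p\cO_q)\nonumber\\
&+\Delta y\,\Big[\cO_p\,\cH_1\cO_q+\cO_q\,\cH_2\cO_p
+(\cL_1\cO_q)\cdot R\,(\cL_2\cO_p)\Big]\;.
\label{eq:NLO}
\end{align}
The expansion of eq.~(\ref{eq:GLV}) reproduces all of this except the last
term, which has one derivative on each nucleus. This term is of the same
order as the others. We verify in section~\ref{sec:spectra} that it survives
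the average over the nuclei.

It is easy to see how it was lost. In section 4.3 of paper I, terms with one
point on each branch of the initial surface are discarded because they
contain a phase $\exp i(k^-u^+-k^+v^-)$, which cuts off both ends of the
integral over the rapidity of $k$. For one tagged gluon, $u^+\sim1/p^-$ and
$v^-\sim1/p^+$, and the remaining interval is indeed of order one. For two
tagged gluons one can have $u^+\sim1/q^-$ and $v^-\sim1/p^+$. The phase is
then negligible throughout $y_q<y<y_p$. The absence of mixing, correct in
papers I and II, does not carry over to paper III.

To resum eq.~(\ref{eq:NLO}), let $\xi(y,\x)$ be a white noise of unit
variance. Define two trajectories by the Stratonovich equations
\begin{equation}
\boxed{\;-\partial_yV_1=\cL[\xi(y)]\,V_1\;,\qquad
+\partial_yV_2=\cL[R\,\xi(y)]\,V_2\;}
\label{eq:langevin}
\end{equation}
The first is solved downward from $Y_1$ and the second upward from $Y_2$.
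For the moment we hold the two initial values fixed, and we set
\begin{equation}
X_j[\xi]\equiv\cO_j\big[V_1(y_j),V_2(y_j)\big]\;.
\end{equation}
Our strategy is to show that, in the LLog limit, the Heisenberg operator
$\hat\cO_j$ equals $X_j[\hat\xi]$. This can be done for one observable at a
time, so that (b) is never applied to a product at unequal rapidities.

Replace the incoming vacuum by a coherent state with the profile
\begin{equation}
c(y,\x)=\sqrt{\as}\;\tilde c(\as y,\x)\;,
\end{equation}
where $\tilde c$ is smooth and does not depend on $\as$. This state contains
a finite number of gluons, spread over a rapidity range of order $1/\as$.
We apply (b) to a function $F(\hat\cO_j)$, which is located at the single
rapidity $y_j$.

A slice far above $y_j$ now gives two contributions of order $\as\delta$.
One is the loop correction $\delta\,\cH_1$. The other is the tree level term
linear in the wave, which equals $\delta\,\cL_1[h(y)]$ by
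eq.~(\ref{eq:response}). Any further power of the wave brings a factor
$gc\sim\as$ and at most one more integral over the slice. Terms quadratic in
the wave, or containing both the wave and a loop, are therefore
$O(\as^2\delta^2)$. The slice is absorbed by the factor
\begin{equation}
1+\delta\,\big(\cH_1+\cL_1[h(y)]\big)\;.
\end{equation}
Likewise, a slice far below $y_j$ gives $1+\delta(\cH_2+\cL_2[Rh(y)])$. The
modes within a distance $\delta$ of $y_j$ contribute $O(\as\delta)$, which
vanishes in the limit.

These factors are the transition operators of eqs.~(\ref{eq:langevin}) with
$\xi$ shifted by $h$. Since $V_1(y_j)$ depends only on the noise above
$y_j$, and $V_2(y_j)$ only on the noise below, their product gives
\begin{equation}
\langle c|F(\hat\cO_j)|c\rangle\;\longrightarrow\;
\big\langle F(X_j[\xi+h])\big\rangle_\xi
=\langle c|F(X_j[\hat\xi])|c\rangle\;.
\label{eq:coherent}
\end{equation}

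The passage from eq.~(\ref{eq:coherent}) to products requires no further
dynamical input. Use $\as y$ as the variable, so that the Fock space, the
states $|c\rangle$ and the operators $X_j[\hat\xi]$ do not depend on $\as$.
For real $\sigma_j$, consider the unitary operators
\begin{equation}
E_j\equiv e^{i\sigma_j\hat\cO_j}\;,\qquad
E_j^0\equiv e^{i\sigma_jX_j[\hat\xi]}\;.
\end{equation}
A bounded operator is determined by its expectation values in coherent
states, because its matrix element between unnormalized coherent states is
holomorphic in the ket and antiholomorphic in the bra. By
eq.~(\ref{eq:coherent}), every weak limit point of $E_j$ therefore equals
$E_j^0$, and $E_j$ converges weakly. For any state $\psi$, unitarity then
gives
\begin{equation}
\|(E_j-E_j^0)\psi\|^2
=2\|\psi\|^2-2\,{\rm Re}\,\langle E_j^0\psi|E_j\psi\rangle
\;\longrightarrow\;0\;.
\end{equation}
Replacing the factors of a product one at a time, we obtain
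\begin{equation}
\langle0|E_1\cdots E_n|0\rangle\;\longrightarrow\;
\langle0|E_1^0\cdots E_n^0|0\rangle
=\Big\langle\exp\Big(i\sum_j\sigma_jX_j[\xi]\Big)\Big\rangle_\xi\;.
\end{equation}

The $\hat\cO_j$ commute, being either occupation numbers or operators at
spacelike separation. We have thus found their joint distribution. Mixed
moments converge as well, since H\"older's inequality bounds them by moments
at a single rapidity, whose limits are given by paper II. Finally, we
average over the initial Wilson lines, with independent distributions
$Z_{1,Y_1}$ and $Z_{2,Y_2}$:
\begin{equation}
\boxed{\;
\big\langle\cO_1\cdots\cO_n\big\rangle_{_{\rm LLog}}
=\Big\langle\prod_{j=1}^n\cO_j\big[V_1(y_j),V_2(y_j)\big]
\Big\rangle_{V_1(Y_1),\,V_2(Y_2),\,\xi}\;}
\label{eq:main}
\end{equation}
Together with eq.~(\ref{eq:langevin}), this is our main result. Taking for
$\cO_j$ the single gluon spectrum gives the inclusive $n$-gluon spectrum.

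Since $R\xi$ is also a white noise, each trajectory taken alone has the
JIMWLK distribution $W$ of paper III. The joint distribution, however, is
not the product in eq.~(\ref{eq:GLV}). That product is what one obtains by
using an independent noise in the second of eqs.~(\ref{eq:langevin}). The
two prescriptions agree when all the $y_j$ coincide, because the nuclei then
use disjoint parts of the noise.

\section{Multigluon inclusive spectra}
\label{sec:spectra}

Eq.~(\ref{eq:main}) has boundary conditions at both ends of the rapidity
range, but it can be turned into an ordinary evolution problem. Order the
rapidities as $y_1>\dots>y_n$. The noise above $y_1$ only evolves the
distribution of nucleus 1 to $Z_{1,y_1}$, and the noise below $y_n$ only
evolves that of nucleus 2 to $Z_{2,y_n}$. These are the usual solutions of
the JIMWLK equation.

At fixed noise in the remaining interval, the map from $V_2(y_n)$ to
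$V_2(y_1)$ is invertible and preserves the Haar measure. We may therefore
integrate over $V_2(y_1)$ instead of $V_2(y_n)$. Both Wilson lines then
start at $y_1$ and move downward, along the vector field
$\xi\cdot(\cL_1-R\cL_2)$. This is a Markov process with the generator
\begin{equation}
\bH\equiv\tfrac12\,(\cL_1-R\cL_2)\cdot(\cL_1-R\cL_2)
=\cH_1+\cH_2-\cL_1\cdot R\,\cL_2\;,
\label{eq:H}
\end{equation}
and eq.~(\ref{eq:main}) becomes
\begin{align}
\big\langle\cO_1\cdots\cO_n\big\rangle_{_{\rm LLog}}
=\int[DV_1][DV_2]\;&Z_{1,y_1}[V_1]\;\cO_1\,e^{(y_1-y_2)\bH}\,\cO_2\cdots
\nonumber\\
&\cdots e^{(y_{n-1}-y_n)\bH}\,\cO_n\;Z_{2,y_n}[V_2]\;.
\label{eq:transfer}
\end{align}
Each exponential acts on everything to its right. In particular, with
$N_p\equiv\ud N/\ud^2\p\,\ud y_p$ evaluated at LO, the two-gluon spectrum is
\begin{equation}
\frac{\ud N_2}{\ud^2\p\,\ud y_p\,\ud^2{\boldsymbol q}\,\ud y_q}
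=\int[DV_1][DV_2]\;Z_{1,y_p}[V_1]\;N_p\;e^{\Delta y\,\bH}\;N_q\;
Z_{2,y_q}[V_2]\;.
\label{eq:two}
\end{equation}
Expanding in $\Delta y$ and integrating by parts returns the second line of
eq.~(\ref{eq:NLO}). The two-gluon formula of paper III is
eq.~(\ref{eq:two}) with $\bH$ replaced by $\cH_1+\cH_2$. Its product of two
Green's functions must thus be replaced by the kernel of a single operator
acting on both nuclei. This operator contains no new parameter.

The mixed term is required for infrared finiteness. Let $Q_n^a$ generate the
global right rotations $\delta V_n=iV_nt^a$, and $\bar Q_n^a$ the global
left rotations. The classical field depends on the Wilson lines only through
$V_n^\dagger\partial_iV_n$, and $\cO$ is gauge invariant. Consequently
\begin{equation}
\bar Q_1^a\cO=\bar Q_2^a\cO=0\;,\qquad(Q_1^a+Q_2^a)\,\cO=0\;.
\label{eq:inv}
\end{equation}
On the other hand, $Q_1^a\cO$ does not vanish. For instance, no gluons and
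no energy are produced if the fields of both nuclei point in the same color
direction, but they are produced after one nucleus is rotated.

Let $\cO$ depend on a bounded transverse region. At large $|\z|$,
eqs.~(\ref{eq:L}) and (\ref{eq:inv}) give
\begin{equation}
\cL^a_{n,i}(\z)\,\cO
=-\frac{\sqrt{\as}}{\pi}\,\frac{z_i}{\z^2}\;Q_n^a\cO+O(\z^{-2})\;.
\end{equation}
The remainder is square integrable and gives no divergence. The leading term
is a gradient, so $R$ reverses its sign. Using
$\int\ud^2\z/\z^2=2\pi\ln L+\cdots$, the parts that diverge with the
infrared cutoff are
\begin{equation}
\cH_1+\cH_2\;\to\;\frac{\as}{\pi}\ln L\;\big(Q_1^2+Q_2^2\big)\;,\qquad
\bH\;\to\;\frac{\as}{\pi}\ln L\;\big(Q_1+Q_2\big)^2\;.
\label{eq:IR}
\end{equation}
For color singlet nuclei, the distributions $Z$ can be taken invariant under
both left and right global rotations, and we may integrate the $Q_n$ by
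parts. To first order in $\Delta y$, the factorized formula then contains
\begin{equation}
-\frac{2\as}{\pi}\,\Delta y\,\ln L\;
\big\langle(Q_1^a\cO_p)(Q_1^a\cO_q)\big\rangle\;.
\label{eq:div}
\end{equation}
When the same observable is measured at both rapidities, the average is that
of a nonzero sum of squares. Eq.~(\ref{eq:GLV}) is therefore infrared
divergent.\footnote{Infrared sensitivity of unequal rapidity correlators
within a single nucleus was reported in~\cite{Lappi,KMS}. The numerical
observation of~\cite{Lappi} concerns dipoles, which are invariant under
global rotations, and is not explained by eq.~(\ref{eq:div}).}

The last term of eq.~(\ref{eq:NLO}) contributes exactly the opposite of
eq.~(\ref{eq:div}), which shows in particular that its average is not zero.
The cancellation persists at every order in $\Delta y$. Indeed $\bH$
commutes with $\bar Q_1$, $\bar Q_2$ and $Q_1+Q_2$, and these generators
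annihilate every factor in eq.~(\ref{eq:transfer}). The coefficient of
$\ln L$ in $\bH$ thus vanishes wherever it is inserted. Physically, a gluon
of very long wavelength rotates the color frame of both nuclei together, and
cannot be detected. With independent noises it would randomize their
relative orientation.

In a numerical calculation, eq.~(\ref{eq:main}) costs little more than
eq.~(\ref{eq:GLV}). One generates a single noise field, uses it for nucleus
1, and reads it in reverse order for nucleus 2 after multiplying each
Fourier mode by $\delta_{ij}-2k_ik_j/\kk^2$. The side on which the noise
acts now matters. The unrotated noise must multiply each Wilson line on its
incoming side, as in eq.~(\ref{eq:L}).

\section{Dilute limits}
\label{sec:dilute}

Let nucleus 1 remain dense, and let the color charge density of projectile 2
lie in the range $g\ll\rho_2\ll1/g$. The projectile is then both classical
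and weak. The dense-dense and dilute-dense descriptions are both valid and
must agree. Since the latter is derived in light-cone perturbation theory,
this is an independent test of eq.~(\ref{eq:main}) to all orders in
$\as\Delta y$. In this section the transverse cutoffs are removed.

We begin with eq.~(\ref{eq:main}). For $V=1+i\omega$, the linearization of
eq.~(\ref{eq:L}) is
\begin{equation}
\cL[\xi]\,\omega=M[\xi]\,\omega\equiv
i\big[\omega,\Theta[\xi]\big]-i\,\Theta\big[[\omega,\xi]\big]\;.
\label{eq:M}
\end{equation}
Our formula therefore reduces to
\begin{equation}
{\cal N}_n^{\rm overlap}=\Big\langle\prod_jN_{p_j}
\big[V_1(y_j),\omega_2(y_j)\big]\Big\rangle\;,\qquad
\partial_y\omega_2=M[R\xi]\,\omega_2\;,
\label{eq:overlap}
\end{equation}
where $N_p[V_1,\omega_2]$ is the classical dilute-dense spectrum~\cite{DM},
quadratic in $\omega_2$.

We will need the transpose of $M$ with respect to the pairing
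$(\omega',\omega)\equiv\int\ud^2\x\,\tr\partial_i\omega'\partial_i\omega$.
Decompose $\xi_i=\partial_i\phi+\chi_i$ with $\partial_i\chi_i=0$, so that
$\Theta[\xi]=2\sqrt{\as}\,\phi$. An integration by parts gives
\begin{equation}
(\omega',M[\xi]\omega)=2i\sqrt{\as}\int\ud^2\x\;\tr\Big(
\phi\,[\partial_i\omega',\partial_i\omega]
-\chi_i\,[\partial_i\omega',\omega]\Big)\;.
\end{equation}
The first term is odd under $\omega\leftrightarrow\omega'$. The second is
even, because $[\partial_i\omega',\omega]-[\partial_i\omega,\omega']$ is the
gradient $\partial_i[\omega',\omega]$. Since $R$ reverses $\phi$ and
preserves $\chi$,
\begin{equation}
M[\xi]^{\rm T}=M[R\xi]\;.
\label{eq:transpose}
\end{equation}

We now turn to the dilute-dense formula of Kovner and
Lublinsky~\cite{KL}, in the Langevin form of~\cite{IT}. It involves separate
target Wilson lines $V$ and $\bar V$ in the amplitude and its conjugate. Let
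$P(\z)\equiv U(\z)\cL(\z)$ act on $V$, and let $\bar P$ be the same operator
for $\bar V$. In our notation the $n$-gluon spectrum reads
\begin{align}
{\cal N}_n^{\rm dilute}=\int[DV]\,Z_{1,y_1}[V]\,\Big\{&
G(\p_1)\,e^{(y_1-y_2)H_{\rm ev}}\,G(\p_2)\cdots\nonumber\\
&\cdots G(\p_n)\,e^{(y_n-Y_2)H_{\rm ev}}\,S[\bar V^\dagger V]
\Big\}_{\bar V=V}\;,
\label{eq:KL}
\end{align}
with
\begin{align}
H_{\rm ev}&=\tfrac12(P+\bar P)\cdot(P+\bar P)\;,\nonumber\\
G(\p)&=\int\frac{\ud^2\z\,\ud^2\bar\z}{(2\pi)^2}\,
e^{-i\p\cdot(\z-\bar\z)}\,P_i^a(\z)\,\bar P_i^a(\bar\z)\;.
\end{align}
Here $S$ is the overlap of the projectile states scattered by $V$ and by
$\bar V$. The Hamiltonian $H_{\rm ev}$ moves both Wilson lines with a common
noise $\eta$ attached to their outgoing side,
\begin{equation}
-\partial_yV=i\big(V\,\Theta[U^\dagger\eta]-\Theta[\eta]\,V\big)\;.
\label{eq:eta}
\end{equation}
The rotated noise $\xi\equiv U^\dagger\eta$ is also white~\cite{LM,LR}, and
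in terms of it $V$ obeys the first of eqs.~(\ref{eq:langevin}).

For a classical projectile and $\bar V^\dagger V=e^{i\omega}$, the overlap
$S$ is the average of $\exp(\frac ig\int\rho_2^a\omega^a)$ over the
projectile charge. When $\rho_2\gg g$, the dominant terms of
eq.~(\ref{eq:KL}) are those in which all $2n$ derivatives from the operators
$G$ act on this exponent. Each of them displaces a Wilson line at some
rapidity $y_j$, and the displacement is carried down to $Y_2$ by the
linearization of eq.~(\ref{eq:eta}) at fixed $\eta$.

Under $V\to V(1+i\omega)$ at fixed $\eta$, the noise $\xi$ changes by
$-i[\omega,\xi]$. Substituting in eq.~(\ref{eq:eta}), the terms containing
$\Theta[\eta]$ cancel and one is left with
\begin{equation}
-\partial_y\omega=M[\xi]\,\omega\;.
\end{equation}
This is the linear evolution found in~\cite{LR}. Write
$\rho_2\propto\nabla^2\omega_2$, so that the exponent is proportional to
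$(\omega_2,\omega)$ at $Y_2$. By eq.~(\ref{eq:transpose}), this pairing is
independent of $y$ if $\omega_2$ evolves as in eq.~(\ref{eq:overlap}). We
may therefore evaluate it at $y_j$. Each derivative then yields the
classical amplitude for radiation by the charge $\rho_2(y_j)$ crossing
$V(y_j)$, and each $G(\p_j)$ yields the factor
$N_{p_j}[V_1(y_j),\omega_2(y_j)]$.

Thus eq.~(\ref{eq:KL}) reduces exactly to eq.~(\ref{eq:overlap}), for every
$n$. The common noise and the reflection $R$ have reappeared without any use
of sections~\ref{sec:response} and~\ref{sec:resum}. The factorized formula
fails this test at order $\as\Delta y$. This failure is distinct from the
absence of Pomeron splittings discussed in paper III, since those are
negligible for $\rho_2\gg g$.

The agreement also allows us to interpolate between the two regimes, a
question left open in paper III. Count $\as(Y_1-Y_2)$ as being of order one.
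Relative to eq.~(\ref{eq:overlap}), a general contribution scales as
$g^a\rho_2^b$, with $a-b$ even. It cannot exceed the leading terms at either
end of the range $g\lesssim\rho_2\lesssim1/g$, so $a\ge|b|$. The terms with
$a=b$ make up eq.~(\ref{eq:main}), which we denote by
${\cal N}_n^{\rm dense}$. Those with $a=-b$ make up eq.~(\ref{eq:KL}), and
the term $a=b=0$ is common to both. By this power counting,
\begin{equation}
{\cal N}_n={\cal N}_n^{\rm dense}+{\cal N}_n^{\rm dilute}
-{\cal N}_n^{\rm overlap}
\label{eq:uniform}
\end{equation}
omits only terms with $a\ge|b|+2$. These are of relative order $\as$ over
the whole range of projectile densities.

Finally, let both fields be weak. In momentum space, eq.~(\ref{eq:M}) is the
Lipatov vertex,
\begin{equation}
\delta\omega(\lv+\kk)=2\sqrt{\as}
\left(\frac{k_i}{\kk^2}-\frac{(\lv+\kk)_i}{(\lv+\kk)^2}\right)
\big[\omega(\lv),\xi_i(\kk)\big]\;.
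\end{equation}
The amplitude to produce the gluon $p$ is proportional to
$(\omega_2,M_p\omega_1)$ at $y_p$, where $M_p$ denotes $M$ evaluated on the
outgoing plane wave. Let $T$ be the linear map that carries $\omega_1$ from
$y_p$ to $y_q$. By eq.~(\ref{eq:transpose}),
$\omega_2(y_p)=T^{\rm T}\omega_2(y_q)$. The two production amplitudes are
therefore proportional to
\begin{equation}
\big(\omega_2(y_q),\,T\,M_p\,\omega_1(y_p)\big)\;,\qquad
\big(\omega_2(y_q),\,M_q\,T\,\omega_1(y_p)\big)\;.
\end{equation}
The two-gluon spectrum contains these amplitudes and their conjugates, hence
four copies of the same $T$. Their average is
\begin{equation}
\big\langle T^{\otimes4}\big\rangle_\xi=\exp\Big[\frac{\Delta y}{2}
\sum_{r,s=1}^4M^{(r)}\cdot M^{(s)}\Big]\;.
\end{equation}
The terms with $r=s$ are the gluon Regge trajectories, and the others are
the real emission kernels for all six pairs. This is the BKP
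evolution~\cite{BKP} of four Reggeized gluons, whose presence in double
inclusive cross sections has been discussed by Braun~\cite{Braun}.

Eq.~(\ref{eq:GLV}) gives instead
$\langle T^{\otimes2}\rangle\otimes\langle T^{\otimes2}\rangle$. It omits
the four kernels that connect the ladder of one tagged gluon to the ladder
of the other. When the sources pair the gluons across the two ladders, as in
the graphs responsible for the Glasma ridge~\cite{DGLV}, these kernels have
the same color factor $N_c$ as the trajectories. The correction is thus not
suppressed at large $N_c$ relative to the correlation itself.

\section{Conclusions}

We have obtained the leading logarithmic multigluon spectra at arbitrary
rapidities in the collision of two dense projectiles,
eq.~(\ref{eq:main}). Each nucleus obeys the JIMWLK equation, but the two
evolutions are driven by the same vacuum fluctuations. Between tagged gluons
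they combine into the single Hamiltonian of eq.~(\ref{eq:H}). The
distributions of the two nuclei at a given rapidity remain the only
nonperturbative input, so the predictive power of high energy factorization
is retained.

The mixed logarithm itself follows from a tree level calculation of linear
response. Its resummation relies, in addition, on the renormalization group
argument for observables at a single rapidity. The result passes three tests
that the product of independent evolutions does not: cancellation of the
infrared logarithm, BKP evolution in weak fields, and agreement with the
dilute-dense formula. The last of these also leads to eq.~(\ref{eq:uniform}),
which covers all densities of the second projectile.

Our analysis is limited to fixed coupling and to leading logarithmic
accuracy at fixed $\as(Y_1-Y_2)$. It does not include the Pomeron loops that
matter at parametrically higher energies. We have not evaluated the size of
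the new term for RHIC or LHC kinematics. This can be done by implementing
the common noise in existing three dimensional Glasma simulations.

\end{document}
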